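\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Fsf}{{\mathsf F}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\rsf}{{\mathsf r}}
\newcommand{\wv}{{\mathbf w}}
\newcommand{\xv}{{\mathbf x}}
\newcommand{\uv}{{\mathbf u}}
\newcommand{\zv}{{\mathbf z}}
\newcommand{\xiv}{{\boldsymbol\xi}}
\newcommand{\zetav}{{\boldsymbol\zeta}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Fq}{{\mathbb F}_{\qsf}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
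\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Cache-Aided Polynomial Function Retrieval with Load Subpolynomial in the Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching serves $\Ksf$ users, each storing a fraction $\mu$ of a library, with a load that stays bounded as $\Ksf$ grows. Wan, Sun, Ji, Tuninetti and Caire showed that this remains true when the users demand scalar linear functions of the files, and left vector-valued and nonlinear functions as open problems. Already for general linear functions, the known schemes have load proportional to $\Ksf$. This paper shows that almost the entire coded caching gain survives. If each user demands an {\it arbitrary polynomial map of degree at most $\rsf$ of the whole library}, then load $\Ksf^{o(1)}$, measured in units of one demand, is achievable for every fixed $\rsf$ and $\mu>0$. The scheme is explicit and has zero error. It works for every finite field, library size and demand size. Its placement is linear and its delivery is nonlinear. Nonlinearity is unavoidable: for large libraries, linear delivery needs load about $(1-\mu)\Ksf$ even for linear demands, whatever the placement. Nonlinear codes therefore outperform linear codes by the nearly maximal factor $\Ksf^{1-o(1)}$. If the demands are arbitrary functions, then every code has load proportional to $\Ksf$.
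\end{abstract}

\begin{IEEEkeywords}
Coded caching; coded cache placement; polynomial function retrieval; nonlinear codes.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

In the caching model of Maddah-Ali and Niesen (MAN)~\cite{MAN}, a server reaches $\Ksf$ users over one error-free broadcast link. Before the demands are known, each user fills a cache that can hold a fraction $\mu$ of the library. Each user then asks for a file. Serving the users one at a time costs a load proportional to $\Ksf$, whereas the MAN scheme needs a load of about $(1-\mu)/\mu$ files when $\Ksf$ is large. With the improved delivery of Yu, Maddah-Ali and Avestimehr (YMA), the scheme is optimal under uncoded placement~\cite{WTP,YMA} and within a factor of about $2$ of optimal in general~\cite{YMA2}.

Users often need the result of a computation on the data, and not the data itself. Motivated by linear and polynomial queries, Wan, Sun, Ji, Tuninetti and Caire~\cite{scalar} started the study of cache-aided function retrieval. They proved that {\it scalar} linear functions of the files can be delivered at the YMA load. They presented this as a first step toward general functions, and named vector-valued and nonlinear demands as the next cases to study.

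Scalar demands act separately on each symbol position, so they split into pieces along with the files. A general demand does not split in this way, because each of its output symbols may depend on every library symbol. If the library is cut into many subfiles, each subfile contributes a term as long as the entire demand, and this cancels the multicast gain. For general linear demands, the scheme in~\cite{general} accordingly has load proportional to $\Ksf$ when $\mu<1$ is fixed and the library is large. Loads that do not grow with $\Ksf$ are known for structured demands, such as products of library matrices~\cite{matrix}.

This paper asks whether the coded caching gain requires such structure. We allow each user to demand any polynomial map of bounded degree in all the library symbols, and obtain the following results.
\begin{itemize}
\item {\it Achievable scheme for all polynomials of bounded degree.}
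For every fixed degree and every fixed $\mu>0$, we construct a scheme with load $\Ksf^{o(1)}$. The bound does not depend on the field, the library size or the demand size. To our knowledge, load $o(\Ksf)$ was not previously known for any fixed $\mu<1$, even for linear demands.

\item {\it Nonlinear delivery is necessary.}
Suppose that the broadcast is a linear function of the library. Then, for large libraries, almost all linear demands require load at least about $(1-\mu)\Ksf$, whatever the placement and the decoders. The gap between linear and nonlinear delivery is thus $\Ksf^{1-o(1)}$, although the demanded functions are linear.

\item {\it Arbitrary functions admit no such gain.}
If the degree restriction is removed, every code has load proportional to $\Ksf$.
\end{itemize}
Together, these results determine the exponent of $\Ksf$ in the optimal load: {\it it is $0$ for polynomial demands of bounded degree, and it is $1$ if the delivery must be linear or if the demands are unrestricted.}

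\subsection{Paper Organization}
Section~\ref{sec:model} defines the problem and reviews earlier work. Section~\ref{sec:main} states the results. Section~\ref{sec:scheme} describes the scheme, and Section~\ref{sec:placement} constructs the cache placement on which it relies. Section~\ref{sec:conclusion} lists what remains open. The Appendices contain the remaining proofs.

\subsection{Notation Convention}
Sets and vector spaces are written in calligraphic letters, vectors and matrices in bold, and integer system parameters in sans-serif. We write $[n]=\{1,\ldots,n\}$, and $\Fq$ for the field with $\qsf$ elements. Its characteristic is always denoted by $p$. Logarithms are in base $2$ unless a base is shown. For an integer $i\geq0$, we regard $\binom{y}{i}=y(y-1)\cdots(y-i+1)/i!$ as a polynomial in $y$; in particular, $\binom{-1}{i}=(-1)^i$. For a subspace $\Vc$, the relation $y\equiv y' \pmod{\Vc}$ means $y-y'\in\Vc$.

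\section{System Model and Related Results}
\label{sec:model}

\subsection{System Model}
In the $(\Ksf,\Fsf,\Lsf,\mu,\rsf,\qsf)$ shared-link cache-aided polynomial function retrieval problem, the server holds a library $\wv\in\Fq^{\Fsf}$ and broadcasts to $\Ksf$ users. Here $\mu\in(0,1)$ and $\rsf\geq1$.

{\it Cache Placement Phase.}
User $k\in[\Ksf]$ stores $Z_k=\phi_k(\wv)$, where $\phi_k:\Fq^{\Fsf}\to\Fq^{\lfloor\mu\Fsf\rfloor}$ is chosen before the demands are known.

{\it Delivery Phase.}
User $k$ chooses a map $P_k:\Fq^{\Fsf}\to\Fq^{\Lsf}$ whose $\Lsf$ coordinates are polynomials of total degree at most $\rsf$. As in~\cite{scalar,general}, the tuple $\mathbf P=(P_1,\ldots,P_\Ksf)$ is known to the server and to all users. The server broadcasts $X=\psi(\mathbf P,\wv)\in\Fq^{\Rsf\Lsf}$. The number $\Rsf$ is the {\it load}.

{\it Decoding.}
For every $\mathbf P$ and every $\wv$, user $k$ must compute $P_k(\wv)$ from $(\mathbf P,Z_k,X)$.

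{\it Objective.}
We denote the smallest possible load by $\Rsf^\star$. Unicast transmission gives $\Rsf^\star\leq\Ksf$. We also consider two variants.
\begin{itemize}
\item $\Rsf^\star_{\rm lin}$ is the smallest load when the demands are linear maps and the delivery is {\it linear}, i.e., $X=\mathbf E\wv$ for a matrix $\mathbf E$ over $\Fq$ that depends on $\mathbf P$. The placement and the decoders remain arbitrary.
\item $\Rsf^\star_{\rm all}$ is the smallest load, among all codes, when the $P_k$ may be arbitrary maps $\Fq^{\Fsf}\to\Fq^{\Lsf}$.
\end{itemize}

\subsection{Review of Function Retrieval Schemes and Nonlinear Broadcast Codes}
\label{sub:review}

\paragraph*{Function retrieval}
The problem in~\cite{scalar} is the special case where $\Fsf=\Nsf\Lsf$, the library consists of $\Nsf$ files of length $\Lsf$, and each $P_k$ is a linear combination of the files with coefficients in $\Fq$. The problem in~\cite{general} is the case of arbitrary linear maps $P_k$. For $\mu=1-1/g$ with an integer $g\leq\Ksf$, the scheme in~\cite{general} achieves
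\begin{align}
\Rsf=\min\left\{\left\lceil\frac{\Ksf}{g}\right\rceil,\ \frac{\Fsf}{g\Lsf}\right\}.
\label{eq:known}
\end{align}
Yao and Jafar~\cite{YJ} obtained a load independent of $\Ksf$ for generic linear demands and generic linear side information over large fields. Their interference alignment scheme applies the same demand to a long batch of independent data vectors. No such repetition is available in our model.

\paragraph*{Nonlinear broadcast codes}
In index coding, a low-rank matrix that fits the side information graph gives a short linear code~\cite{BBJK}. Lubetzky and Stav~\cite{LS} observed that the messages may first be rewritten over a field of another characteristic. On graphs of Frankl--Wilson type~\cite{FW,Alon}, the resulting code is much shorter than any scalar linear code over the original field. Polynomial gaps against vector linear codes were proved in~\cite{BKL}; see~\cite{Malak} for a recent discussion of nonlinear codes in computation broadcast. In these separations, the side information is designed together with the demands. In caching, one placement must serve all demands.

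\paragraph*{Ideas used in this paper}
Our delivery uses the change of characteristic of~\cite{LS}. Lemma~\ref{lem:two} is a version of the two-prime polynomial construction in~\cite{FW,BBR,Alon,Grolmusz}. The cache in our introductory example has the form of the shares in the conditional disclosure protocols of~\cite{LVW}. Derivatives of polynomials, which appear in our placement, have a related role in private information retrieval~\cite{WY,DG}. The converse for linear delivery is a counting argument of the kind used for matrix rigidity~\cite{Valiant}. The main new ingredient is the placement in Lemma~\ref{lem:placement}. It makes the change of characteristic usable with small caches and for all demands at once.

\section{Main Results and Discussion}
\label{sec:main}

The scheme in Sections~\ref{sec:scheme} and~\ref{sec:placement} gives the following bound.

\begin{thm}[Achievability]
\label{thm:ach}
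There is an absolute constant $C$ such that, for every $(\Ksf,\Fsf,\Lsf,\mu,\rsf,\qsf)$ shared-link cache-aided polynomial function retrieval problem with $\Ksf\geq4$,
\begin{align}
\Rsf^\star\ \leq\ 2^{\,C\left(\rsf\log\frac{2}{\mu}\right)^{2/5}(\log\Ksf)^{4/5}\log\log\Ksf}.
\label{eq:main}
\end{align}
This load is achieved by an explicit scheme with $\Fq$-linear placement. In particular, $\Rsf^\star\leq\Ksf^{o(1)}$ whenever $\rsf\log(2/\mu)\leq(\log\Ksf)^{1/2-\epsilon}$ for some fixed $\epsilon>0$.
\hfill$\square$
\end{thm}

\begin{rem}[High-level ideas behind Theorem~\ref{thm:ach}]
Each user $k$ receives a binary identity $\xv_k$ of length about $\log\Ksf$. The scheme has three parts.
\begin{enumerate}
\item We attach to user $k$ two low-degree polynomials, $f_k$ in characteristic $p$ and $c_k$ in another characteristic. Both are nonzero at $\xv_k$. At every other identity, at least one of them vanishes.
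\item We construct small linear caches such that, for each $k$, the library is a sum of only $\Ksf^{o(1)}$ linear components. Each component can be computed by every user $j$ that satisfies $f_k(\xv_j)=0$ and belongs to a prescribed group. The decomposition depends on $k$, but not on the demands. Expanding $P_k$ along it writes $P_k(\wv)$ as a sum of $\Ksf^{o(1)}$ messages of length $\Lsf$.
\item The server rewrites these messages in the second characteristic, multiplies those of user $k$ by $c_k$, and adds the results within each group. User $j$ evaluates the sum at $\xv_j$. Every interfering term is then either zero or computable from the cache. The sum is short because the polynomials $c_k$ have low degree. \hfill$\square$
\end{enumerate}
\end{rem}

For linear demands, rewriting the messages in the second characteristic is the only source of nonlinearity. The next theorem, proved in Appendix~\ref{app:lin}, shows that some nonlinear step is needed.

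\begin{thm}[Converse for linear delivery]
\label{thm:lin}
For all $(\Ksf,\Fsf,\Lsf,\mu,\qsf)$,
\begin{align}
\Rsf^\star_{\rm lin}\ \geq\ (1-\mu)\Ksf\cdot\frac{\Fsf}{\Fsf+\Ksf\Lsf}.
\label{eq:lin}
\end{align}
Moreover, fix any placement and any $\epsilon\in(0,1)$. At most a fraction $\qsf^{-\epsilon(1-\mu)\Ksf\Lsf\Fsf}$ of the tuples of linear demands can be served by a linear delivery whose load is at most $1-\epsilon$ times the right side of~\eqref{eq:lin}.
\hfill$\square$
\end{thm}

When $g$ divides $\Ksf$ and $\Fsf/(\Ksf\Lsf)\to\infty$, the bound~\eqref{eq:lin} matches~\eqref{eq:known}. At those points the scheme of~\cite{general} is therefore asymptotically optimal among schemes with linear delivery.

Some restriction on the demands is also needed. The following theorem is proved in Appendix~\ref{app:all}.

\begin{thm}[Converse for arbitrary functions]
\label{thm:all}
For all $(\Ksf,\Fsf,\Lsf,\mu,\qsf)$,
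\begin{align}
\Rsf^\star_{\rm all}\ \geq\ \min\left\{\Ksf-\frac{2}{\Lsf},\ \frac{(1-\mu)\Fsf-\log_{\qsf}(\Ksf\Lsf)}{\Lsf}\right\}.
\end{align}
\hfill$\square$
\end{thm}

The three theorems and unicast transmission give the following.

\begin{cor}[Growth of the load with the number of users]
Fix $\mu$ and $\rsf$. As $\Ksf\to\infty$, uniformly over all $\qsf$, $\Lsf$ and $\Fsf\geq\Ksf\Lsf$,
\begin{align}
\Rsf^\star\leq\Ksf^{o(1)},\qquad \Rsf^\star_{\rm lin}=\Theta(\Ksf),\qquad \Rsf^\star_{\rm all}=\Theta(\Ksf).
\end{align}
\end{cor}

\begin{rem}[Extensions]
Two variants follow directly from Theorem~\ref{thm:ach}.

{\it Polynomials in nonlinear features.}
Let $\Phi:\Fq^{\Fsf}\to\Fq^{\gamma\Fsf}$, with $\gamma\geq1$, be any map fixed before the placement. Suppose that user $k$ demands $P_k(\Phi(\wv))$, where $P_k$ has degree at most $\rsf$. Applying the scheme to the library $\Phi(\wv)$ achieves~\eqref{eq:main} with $\mu$ replaced by $\mu/\gamma$. For example, one-hot encoding of each symbol has $\gamma=\qsf$ and covers all sums of arbitrary functions of single library symbols with $\rsf=1$.

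{\it Decentralized placement.}
Design the scheme for $\Ksf^3$ virtual users, and let each real user copy the cache of a virtual user chosen independently and uniformly at random. With probability at least $1-1/\Ksf$ the choices are distinct. In that case~\eqref{eq:main} holds for all demands, with a larger constant $C$.
\hfill$\square$
\end{rem}

\section{Achievable Scheme in Theorem~\ref{thm:ach}}
\label{sec:scheme}

We first illustrate the delivery on an example with linear demands and large caches.

\subsection{Example}
\label{sub:example}
Let $\qsf$ be odd and $\Ksf=\binom d3$. Assign to the users the distinct $3$-element sets $\Tc_k\subseteq[d]$. Divide the library into blocks of $d+1$ symbols.

{\it Placement.}
From a block $(b_0,b_1,\ldots,b_d)$, user $j$ caches $b_i+b_0$ for $i\in\Tc_j$, and $b_i$ for $i\in[d]\setminus\Tc_j$. Thus $\mu=d/(d+1)$.

{\it Encoding.}
Define $y_k=b_0+\sum_{i\in\Tc_k}b_i$. By adding its cached symbols with indices in $\Tc_k$, user $j$ obtains
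\begin{align}
y_k+\big(|\Tc_j\cap\Tc_k|-1\big)\,b_0 .
\end{align}
Hence user $j$ knows $y_k$ if $|\Tc_j\cap\Tc_k|=1$. User $k$ knows $y_k+2b_0$, so its cache and $y_k$ together determine the block linearly. Any linear demand of user $k$ is therefore a linear function of $Z_k$ plus a message $M_k\in\Fq^{\Lsf}$ that depends only on the symbols $y_k$ of the various blocks. Every user $j$ with $|\Tc_j\cap\Tc_k|=1$ can compute $M_k$.

{\it Delivery.}
The server writes each $M_k$ as a bit string $\iota(M_k)$, and broadcasts the $d$ bitwise sums
\begin{align}
X_i=\bigoplus_{k:\,i\in\Tc_k}\iota(M_k),\qquad i\in[d].
\end{align}

{\it Decoding.}
In $\bigoplus_{i\in\Tc_j}X_i$, the string $\iota(M_k)$ occurs $|\Tc_j\cap\Tc_k|$ times. It survives only if $k=j$ or $|\Tc_j\cap\Tc_k|=1$. User $j$ removes the strings of the second kind and obtains $M_j$.

{\it Performance.}
The load tends to $d$ as $\Lsf\to\infty$. By Theorem~\ref{thm:lin}, linear delivery needs load at least $\binom d3/(d+1)$ in the limit $\Fsf/\Lsf\to\infty$. For $d=20$, the two loads are $20$ and more than $54$.

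In this example each user caches almost everything. The main difficulty in Theorem~\ref{thm:ach} is to obtain the same kind of side information from a small cache.

\subsection{General Description}
\label{sub:general}

Let $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. Set
\begin{align}
n=\left\lceil\sqrt{\log\Ksf}\,\right\rceil,\qquad d=n^2,\qquad h=\left\lceil\log\frac2\mu\right\rceil .
\label{eq:ndh}
\end{align}
Let $m\leq d$ be a power of $\ell$, to be chosen in Appendix~\ref{app:param}, and set
\begin{align}
t=\left\lfloor\frac dm\right\rfloor,\qquad A=\left\lceil\sqrt{6t}\,\right\rceil,\qquad D=2nA,\qquad T=D^{4Dth}.
\label{eq:tADT}
\end{align}
Since $\Ksf\leq2^d$, we can give the users distinct identities $\xv_1,\ldots,\xv_\Ksf\in\{0,1\}^d$. The first lemma is proved in Appendix~\ref{app:two}.

\begin{lem}
\label{lem:two}
For each $k\in[\Ksf]$ there are multilinear polynomials in $d$ variables, $c_k$ over $\FF_\ell$ of degree at most $m-1$ and $f_k$ over $\FF_p$ of degree at most $t$, such that
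\begin{align}
c_k(\xv_k)\neq0,\qquad f_k(\xv_k)\neq0,
\end{align}
and, for every $j\neq k$, at least one of $c_k(\xv_j)$ and $f_k(\xv_j)$ is zero.
\hfill$\square$
\end{lem}

The second lemma provides the placement and is proved in Section~\ref{sec:placement}. In it, elements of $\Fq^B$ are row vectors, viewed as linear functions of a block of $B$ library symbols.

\begin{lem}
\label{lem:placement}
There exist
\begin{itemize}
\item an integer $1\leq B\leq T$ and subspaces $\Vc_1,\ldots,\Vc_\Ksf\subseteq\Fq^B$, each of dimension at most $2^{-h}B$;
\item a finite set $\Sc$ and, for each $s\in\Sc$, a partition of $[\Ksf]$ into at most $\Lambda$ sets called {\rm $s$-groups}, where $|\Sc|\Lambda\leq T$;
\item subspaces $\Yc_{k,s}\subseteq\Fq^B$ for $k\in[\Ksf]$ and $s\in\Sc$,
\end{itemize}
with the following two properties.
\begin{enumerate}
\item[(P1)] For every $k$, $\sum_{s\in\Sc}\Yc_{k,s}=\Fq^B$.
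\item[(P2)] If $j$ and $k$ are in the same $s$-group and $f_k(\xv_j)=0$, then $\Yc_{k,s}\subseteq\Vc_j$. \hfill$\square$
\end{enumerate}
\end{lem}

If $\Fsf<B$, the server broadcasts the whole library, at load at most $T$. From now on we assume $\Fsf\geq B$. We append fewer than $B$ zeros to $\wv$, so that it consists of blocks of length $B$. The padded length is less than $2\Fsf$.

{\it Placement.}
User $j$ applies a basis of $\Vc_j$ to every block and caches the results. This takes at most $2^{-h}\cdot2\Fsf\leq\mu\Fsf$ symbols.

{\it Encoding.}
Fix a user $k$. By (P1), each row of the $B\times B$ identity matrix is a sum of vectors from the spaces $\Yc_{k,s}$. Hence there are matrices $\boldsymbol\Pi_{k,s}$, with rows in $\Yc_{k,s}$, whose sum over $s\in\Sc$ is the identity. Let $\wv^{(k,s)}$ be obtained by applying $\boldsymbol\Pi_{k,s}$ to every block of $\wv$. Then
\begin{align}
\wv=\sum_{s\in\Sc}\wv^{(k,s)} .
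\label{eq:decomp}
\end{align}
By (P2), $\wv^{(k,s)}$ is a function of $Z_j$ whenever $j$ is in the $s$-group of $k$ and $f_k(\xv_j)=0$.

Substitute~\eqref{eq:decomp} into $P_k$. A monomial of degree $u\leq\rsf$ becomes
\begin{align}
w_{i_1}\cdots w_{i_u}=\sum_{(s_1,\ldots,s_u)\in\Sc^u}w_{i_1}^{(k,s_1)}\cdots w_{i_u}^{(k,s_u)} .
\end{align}
Fix $s_0\in\Sc$, and assign the term indexed by $(s_1,\ldots,s_u)$ to the tuple $(s_1,\ldots,s_u,s_0,\ldots,s_0)\in\Sc^{\rsf}$. Collecting the terms assigned to each tuple, with their coefficients in $P_k$, gives
\begin{align}
P_k(\wv)=\sum_{\sigma\in\Sc^{\rsf}}M_{k,\sigma},\qquad M_{k,\sigma}\in\Fq^{\Lsf}.
\label{eq:messages}
\end{align}
For $\sigma=(s_1,\ldots,s_\rsf)$, the message $M_{k,\sigma}$ is determined by $P_k$ and $\wv^{(k,s_1)},\ldots,\wv^{(k,s_\rsf)}$.

Put two users in the same {\it $\sigma$-group} if they are in the same $s_i$-group for every $i\in[\rsf]$. There are at most $\Lambda^{\rsf}$ such groups for each $\sigma$. By construction,
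\begin{align}
\text{user $j$ can compute $M_{k,\sigma}$ if it is in the $\sigma$-group of $k$ and $f_k(\xv_j)=0$.}
\label{eq:sideinfo}
\end{align}

{\it Delivery.}
Let $\Lsf'=\lceil\Lsf\log_\ell\qsf\rceil$, and fix any injection $\iota:\Fq^{\Lsf}\to\FF_\ell^{\Lsf'}$. For each $\sigma\in\Sc^{\rsf}$ and each $\sigma$-group $\Gc$, the server broadcasts the coefficients of the polynomial
\begin{align}
X_{\sigma,\Gc}(\xv)=\sum_{k\in\Gc}c_k(\xv)\,\iota(M_{k,\sigma}).
\end{align}
This polynomial is multilinear, has degree at most $m-1$, and has coefficients in $\FF_\ell^{\Lsf'}$.

{\it Decoding.}
For each $\sigma$, user $j$ takes its own $\sigma$-group $\Gc$ and computes
\begin{align}
X_{\sigma,\Gc}(\xv_j)=c_j(\xv_j)\,\iota(M_{j,\sigma})+\sum_{k\in\Gc\setminus\{j\}}c_k(\xv_j)\,\iota(M_{k,\sigma}).
\end{align}
Consider $k\in\Gc\setminus\{j\}$. By Lemma~\ref{lem:two}, either $c_k(\xv_j)=0$ and the term of $k$ is zero, or $f_k(\xv_j)=0$ and user $j$ can compute that term by~\eqref{eq:sideinfo}. User $j$ subtracts these terms, divides by $c_j(\xv_j)\neq0$, and inverts $\iota$. It thus obtains $M_{j,\sigma}$ for every $\sigma$, and recovers $P_j(\wv)$ from~\eqref{eq:messages}.

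{\it Performance.}
The server sends at most $(|\Sc|\Lambda)^{\rsf}\leq T^{\rsf}$ polynomials. Each has at most $\sum_{i<m}\binom di\leq(d+1)^m$ coefficients. Each coefficient fits into $3\Lsf$ symbols of $\Fq$, because $\ell^{\Lsf'}\leq\ell\,\qsf^{\Lsf}\leq\qsf^{3\Lsf}$. Therefore, for all $\Fsf$ and $\Lsf$,
\begin{align}
\Rsf^\star\leq3\,T^{\rsf}(d+1)^m .
\label{eq:load}
\end{align}
Appendix~\ref{app:param} chooses $m$ and derives~\eqref{eq:main} from~\eqref{eq:load}.

\section{Cache Placement in Lemma~\ref{lem:placement}}
\label{sec:placement}

The construction has three steps. The first handles a single coordinate of a user's identity. The second handles the polynomials $f_k$ and has cache fraction at most $1/2$. The third lowers the fraction to $2^{-h}$.

We work over a finite extension $\mathbb E$ of $\Fq$, and use a set $\Omega\subseteq\mathbb E$ of $D+1$ evaluation points.
\begin{itemize}
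\item If $p>D$, let $\mathbb E=\Fq$ and $\Omega=\{0,1,\ldots,D\}$.
\item If $p\leq D$, let $\FF'$ be the smallest field of characteristic $p$ with more than $D$ elements. Then $|\FF'|\leq pD\leq D^2$. Choose $\Omega\subseteq\FF'$, and let $\mathbb E$ be the field generated by $\Fq$ and $\FF'$.
\end{itemize}
In both cases $[\mathbb E:\Fq]\leq D^2$. Since $nD+1\leq D^2$, in both cases
\begin{align}
\text{sums of at most $n$ elements of $\Omega$ take at most $D^2$ distinct values.}
\label{eq:sums}
\end{align}
Until the last paragraph of this section, all vector spaces and tensor products are over $\mathbb E$.

\subsection{One Coordinate of the Identity}
\label{sub:step1}

For $a,b\in[A]$, let $\xiv_a=(\xi_{a,1},\ldots,\xi_{a,n})^{\rm T}$ and $\zetav_b=(\zeta_{b,1},\ldots,\zeta_{b,n})^{\rm T}$ be vectors of variables. There are $2nA=D$ variables in total. Consider arrays $\mathbf W=(W_{a,b})_{a,b\in[A]}$ of polynomials over $\mathbb E$ that have degree less than $D$ in each variable. Let $\Uc$ be the space of linear functionals on such arrays, so that $\dim\Uc=A^2D^D$.

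We view an identity $\xv\in\{0,1\}^d$ as an $n\times n$ matrix $(x_{\alpha,\beta})$. To it we associate the single polynomial
\begin{align}
Q_{\xv}(\mathbf W)=\sum_{a,b\in[A]}\big(\xiv_a^{\rm T}\xv\,\zetav_b\big)\,W_{a,b}.
\label{eq:Q}
\end{align}
One may think of $\mathbf W$ as a block of data and of $Q_\xv(\mathbf W)$ as the part cached by the user with identity $\xv$. Let $\Uc_\xv\subseteq\Uc$ be the span of the functionals that map $\mathbf W$ to the coefficients of $Q_\xv(\mathbf W)$. This polynomial has degree at most $D$ in each variable. Since $A^2\geq6t$,
\begin{align}
\frac{\dim\Uc_\xv}{\dim\Uc}\leq\frac{(D+1)^D}{A^2D^D}\leq\frac{3}{A^2}\leq\frac1{2t}.
\label{eq:frac1}
\end{align}

For a point $\zv\in\Omega^D$, define the {\it label} of $\xv$ at $\zv$ by
\begin{align}
\lambda_\zv(\xv)=\Big((\xv\,\zetav_b)_{b\in[A]},\ (\xv^{\rm T}\xiv_a)_{a\in[A]}\Big)\Big|_{\zv}\ \in\mathbb E^{D},
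\label{eq:label}
\end{align}
where the variables are given the values in $\zv$. By~\eqref{eq:sums}, at most $D^{2D}$ labels occur at each point.

The label determines the values and the first derivatives at $\zv$ of all the forms $\xiv_a^{\rm T}\xv\,\zetav_b$. Their second derivatives are the entries of $\xv$. For our parameters, a label is much shorter than an identity, so many identities share each label. This is what keeps the number of groups small.

Finally, for $a,b\in[A]$, define $\eta_{\zv,a,b}\in\Uc$ and $\varepsilon_{\zv,\xv}\in\Uc_\xv$ by
\begin{align}
\eta_{\zv,a,b}(\mathbf W)=W_{a,b}(\zv),\qquad \varepsilon_{\zv,\xv}(\mathbf W)=Q_\xv(\mathbf W)(\zv).
\end{align}

\begin{lem}
\label{lem:base}
The following hold.
\begin{enumerate}
\item[(a)] The functionals $\eta_{\zv,a,b}$, for $\zv\in\Omega^D$ and $a,b\in[A]$, span $\Uc$.
\item[(b)] The functionals $\varepsilon_{\zv,\xv}$, for $\zv\in\Omega^D$, span $\Uc_\xv$. If $\lambda_\zv(\xv)=\lambda_\zv(\xv')$, then $\varepsilon_{\zv,\xv}=\varepsilon_{\zv,\xv'}$.
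\item[(c)] Fix $\zv\in\Omega^D$, a label $\lambda$, $a,b\in[A]$ and $\alpha,\beta\in[n]$. There is a functional $y\in\Uc$ such that
\begin{align}
y\equiv x_{\alpha,\beta}\,\eta_{\zv,a,b}\pmod{\Uc_\xv}\qquad\text{for every $\xv$ with }\lambda_\zv(\xv)=\lambda .
\end{align}
\end{enumerate}
\end{lem}

\begin{IEEEproof}
A polynomial of degree at most $D$ in each variable is determined linearly by its values on $\Omega^D$, because $|\Omega|=D+1$. This proves (a) and the first part of (b). The second part of (b) holds because $\zv$ and $\lambda_\zv(\xv)$ determine the values at $\zv$ of all the forms $\xiv_a^{\rm T}(\xv\,\zetav_b)$.

For (c), let $\partial$ and $\partial'$ be the formal partial derivatives with respect to $\xi_{a,\alpha}$ and $\zeta_{b,\beta}$. The product rule, which is valid in every characteristic, gives
\begin{align}
\partial\partial'Q_\xv(\mathbf W)
={}&x_{\alpha,\beta}W_{a,b}
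+\sum_{b'\in[A]}(\xv\,\zetav_{b'})_\alpha\,\partial'W_{a,b'}
+\sum_{a'\in[A]}(\xv^{\rm T}\xiv_{a'})_\beta\,\partial W_{a',b}\nonumber\\
&+\sum_{a',b'\in[A]}\big(\xiv_{a'}^{\rm T}\xv\,\zetav_{b'}\big)\,\partial\partial'W_{a',b'} .
\label{eq:leibniz}
\end{align}
Evaluate~\eqref{eq:leibniz} at $\zv$, and regard each term as a functional of $\mathbf W$. The left side is a linear combination of the coefficients of $Q_\xv(\mathbf W)$, so it lies in $\Uc_\xv$. The first term on the right is $x_{\alpha,\beta}\eta_{\zv,a,b}$. The three sums depend on $\xv$ only through its label. We take $y$ to be the negative of their total.
\end{IEEEproof}

\subsection{Polynomials of Degree $t$ in the Identity}
\label{sub:step2}

Define
\begin{align}
\Vc'=\Uc^{\otimes t},\qquad
\Vc'_j=\sum_{i=1}^{t}\Uc^{\otimes(i-1)}\otimes\Uc_{\xv_j}\otimes\Uc^{\otimes(t-i)},\quad j\in[\Ksf].
\end{align}
By~\eqref{eq:frac1}, $\dim\Vc'_j\leq\frac12\dim\Vc'$. Replacing one tensor factor at a time shows that
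\begin{align}
y_i\equiv y_i'\pmod{\Uc_{\xv_j}}\ \text{ for all }i\in[t]
\quad\Longrightarrow\quad
\bigotimes_{i=1}^ty_i\equiv\bigotimes_{i=1}^ty'_i\pmod{\Vc'_j}.
\label{eq:tensorcong}
\end{align}

Let $\Sc'=(\Omega^D)^t$. For $s=(\zv_1,\ldots,\zv_t)\in\Sc'$, put $j$ and $k$ in the same $s$-group if $\lambda_{\zv_i}(\xv_j)=\lambda_{\zv_i}(\xv_k)$ for all $i\in[t]$. There are at most $D^{2Dt}$ such groups. Define
\begin{align}
\Yc'_{k,s}=\bigcap\big\{\Vc'_j:\ j\text{ is in the $s$-group of $k$ and }f_k(\xv_j)=0\big\},
\label{eq:Yprime}
\end{align}
where an empty intersection is $\Vc'$. These spaces satisfy the analogue of (P2) by definition. The next lemma is the analogue of (P1).

\begin{lem}
\label{lem:span}
For every $k\in[\Ksf]$, $\sum_{s\in\Sc'}\Yc'_{k,s}=\Vc'$.
\end{lem}

\begin{IEEEproof}
Denote the sum by $\Yc'_k$. We first show that $\Vc'_k\subseteq\Yc'_k$. By Lemma~\ref{lem:base}(b), $\Vc'_k$ is spanned by pure tensors that have a functional $\varepsilon_{\zv,\xv_k}$ in some position $i$. Given such a tensor, choose any $s$ with $\zv_i=\zv$. Every $j$ in the $s$-group of $k$ satisfies $\varepsilon_{\zv,\xv_k}=\varepsilon_{\zv,\xv_j}\in\Uc_{\xv_j}$, so the tensor lies in $\Vc'_j$. It therefore lies in $\Yc'_{k,s}$.

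By Lemma~\ref{lem:base}(a), it remains to show that $\Yc'_k$ contains every tensor
\begin{align}
\eta=\eta_1\otimes\cdots\otimes\eta_t,\qquad \eta_i=\eta_{\zv_i,a_i,b_i}.
\end{align}
Let $s=(\zv_1,\ldots,\zv_t)$, and let $\Gc$ be the $s$-group of $k$. Consider a monomial $g(\xv)=x_{\alpha_1,\beta_1}\cdots x_{\alpha_u,\beta_u}$ of degree $0\leq u\leq t$. For $i\leq u$, let $y_i$ be the functional given by Lemma~\ref{lem:base}(c) for the point $\zv_i$, the label $\lambda_{\zv_i}(\xv_k)$ and the indices $a_i,b_i,\alpha_i,\beta_i$. Put
\begin{align}
y_g=y_1\otimes\cdots\otimes y_u\otimes\eta_{u+1}\otimes\cdots\otimes\eta_t .
\end{align}
By~\eqref{eq:tensorcong}, $y_g\equiv g(\xv_j)\,\eta\pmod{\Vc'_j}$ for every $j\in\Gc$.

The polynomial $f_k$ is a linear combination of such monomials, with coefficients in $\FF_p\subseteq\mathbb E$. The same combination of the tensors $y_g$ is a single element $y\in\Vc'$ with
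\begin{align}
y\equiv f_k(\xv_j)\,\eta\pmod{\Vc'_j}\qquad\text{for every }j\in\Gc .
\label{eq:key}
\end{align}
For those $j\in\Gc$ with $f_k(\xv_j)=0$, \eqref{eq:key} says that $y\in\Vc'_j$. Hence $y\in\Yc'_{k,s}$. For $j=k$, it says that $y-f_k(\xv_k)\eta\in\Vc'_k\subseteq\Yc'_k$. Since $f_k(\xv_k)\neq0$, we conclude that $\eta\in\Yc'_k$.
\end{IEEEproof}

\subsection{Reducing the Cache Size}
\label{sub:step3}

Let $\Sc=(\Sc')^h$. For $s=(s_1,\ldots,s_h)\in\Sc$, put two users in the same $s$-group if they are in the same $s_i$-group for all $i\in[h]$. Define
\begin{align}
\Vc=(\Vc')^{\otimes h},\qquad
\Vc_j=(\Vc'_j)^{\otimes h},\qquad
\Yc_{k,s}=\Yc'_{k,s_1}\otimes\cdots\otimes\Yc'_{k,s_h}.
\end{align}
Then $\dim\Vc_j\leq2^{-h}\dim\Vc$. Tensor products distribute over sums of subspaces, so Lemma~\ref{lem:span} gives $\sum_{s\in\Sc}\Yc_{k,s}=\Vc$. If $j$ is in the $s$-group of $k$ and $f_k(\xv_j)=0$, then $\Yc'_{k,s_i}\subseteq\Vc'_j$ for all $i$ by~\eqref{eq:Yprime}, and hence $\Yc_{k,s}\subseteq\Vc_j$.

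For each $s$ there are at most $\Lambda=D^{2Dth}$ groups, and $|\Sc|=(D+1)^{Dth}\leq D^{2Dth}$. Thus $|\Sc|\Lambda\leq T$.

It remains to regard $\Vc$ as a vector space over $\Fq$. This preserves sums, inclusions and ratios of dimensions. The dimension of $\Vc$ over $\Fq$ is
\begin{align}
B=[\mathbb E:\Fq]\,\big(A^2D^D\big)^{th}\leq D^{(D+4)th}\leq T .
\end{align}
Choosing any $\Fq$-basis identifies $\Vc$ with $\Fq^B$, and the two relations above become (P1) and (P2). This proves Lemma~\ref{lem:placement}.

\section{Conclusions}
\label{sec:conclusion}

With caches holding any fixed fraction of the library, $\Ksf$ users can retrieve arbitrary polynomial maps of bounded degree at a total cost of $\Ksf^{o(1)}$ demands. A coded caching gain of $\Ksf^{1-o(1)}$ therefore does not require demands that split along with the files. It does require nonlinear delivery, and it disappears for unrestricted functions.

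These results settle the exponent of $\Ksf$, but not the exact load-memory tradeoff. The lower bounds that unrestricted codes inherit from file retrieval do not grow with $\Ksf$, and we do not know whether a bounded load is possible. The factor-$2$ gap for scalar demands in~\cite{scalar} is not affected. Our general construction is asymptotic and improves on unicast only for very large $\Ksf$, although the example in Section~\ref{sub:example} already beats linear delivery for moderate $\Ksf$. Caches of polynomially small size, and degrees of order $\sqrt{\log\Ksf}$ or more, also remain open.

\appendices

\section{Proof of Lemma~\ref{lem:two}}
\label{app:two}

Fix $k$, and let $\Delta(\xv)$ be the Hamming distance between $\xv\in\{0,1\}^d$ and $\xv_k$. It is an affine function of $\xv$. For a prime $\pi$, let $\mathbb Z_{(\pi)}$ be the ring of rationals whose denominators are not divisible by $\pi$.

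Suppose that $g\in\mathbb Q[y]$ takes values in $\mathbb Z_{(\pi)}$ on $\{0,\ldots,d\}$. Expanding $g(\Delta(\xv))$ and replacing each $x_i^2$ by $x_i$ gives a multilinear polynomial of degree at most $\deg g$, with the same values on $\{0,1\}^d$. Its coefficient of $\prod_{i\in\mathcal I}x_i$ equals
\begin{align}
\sum_{\mathcal J\subseteq\mathcal I}(-1)^{|\mathcal I|-|\mathcal J|}\,g\big(\Delta(\mathbf 1_{\mathcal J})\big)\in\mathbb Z_{(\pi)},
\end{align}
where $\mathbf 1_{\mathcal J}$ is the indicator vector of $\mathcal J$. The polynomial can therefore be reduced modulo $\pi$. We apply this twice.

To obtain $c_k$, take $\pi=\ell$ and $g(y)=\binom{y-1}{m-1}$, which is an integer for every integer $y$. We have $g(0)=(-1)^{m-1}$. Write $m=\ell^a$. For $y\geq1$, Lucas' theorem shows that $g(y)$ is nonzero modulo $\ell$ exactly when the last $a$ base-$\ell$ digits of $y-1$ all equal $\ell-1$. This happens exactly when $m$ divides $y$.

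To obtain $f_k$, take $\pi=p$ and
\begin{align}
g(y)=\binom{y/m-1}{t}=\frac1{t!}\prod_{i=1}^{t}\left(\frac ym-i\right).
\end{align}
To check that $g(y)\in\mathbb Z_{(p)}$ for an integer $y$, let $p^e$ be the largest power of $p$ dividing $t!$. Since $p$ does not divide $m$, there is an integer $y'$ with $y/m\equiv y'$ modulo $p^e\mathbb Z_{(p)}$. The product above is then congruent to $\prod_{i=1}^t(y'-i)$, which is divisible by $t!$. Hence the product lies in $p^e\mathbb Z_{(p)}$, as required. Moreover, $g(0)=(-1)^t$, and $g$ vanishes at $m,2m,\ldots,tm$.

Thus $c_k(\xv_k)=\pm1$ and $f_k(\xv_k)=\pm1$. Now let $j\neq k$, so that $1\leq\Delta(\xv_j)\leq d$. If $m$ does not divide $\Delta(\xv_j)$, then $c_k(\xv_j)=0$. Otherwise $\Delta(\xv_j)\in\{m,\ldots,tm\}$, because $t=\lfloor d/m\rfloor$, and so $f_k(\xv_j)=0$.

\section{Proof of~\eqref{eq:main}}
\label{app:param}

Let $\rho=\rsf h$ and $\theta=\rho^{2/5}n^{8/5}$. We show that
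\begin{align}
\Rsf^\star\leq3\,(12n^2)^{145\,\theta}.
\label{eq:explicit}
\end{align}
If $\rho\geq n$, then $\theta\geq n^2\geq\log\Ksf$, and~\eqref{eq:explicit} follows from $\Rsf^\star\leq\Ksf$.

Suppose that $\rho<n$, and put $\tau=(n/\rho)^{2/5}$. Then $1<\tau\leq n$ and
\begin{align}
\frac d\tau=n\rho\,\tau^{3/2}=\theta\geq1 .
\end{align}
Let $m$ be the largest power of $\ell$ that does not exceed $\theta$. Then $m\leq d$. Since $\ell\leq3$, we also have $m>d/(3\tau)$. From~\eqref{eq:tADT},
\begin{align}
t\leq3\tau,\qquad A\leq\sqrt{18\tau}+1\leq6\sqrt\tau,\qquad D\leq12n\sqrt\tau\leq12n^2 .
\end{align}
Hence $4Dt\rho\leq144\,n\rho\,\tau^{3/2}=144\,\theta$, and
\begin{align}
T^{\rsf}=D^{4Dt\rho}\leq(12n^2)^{144\,\theta},\qquad (d+1)^m\leq(12n^2)^{\theta}.
\end{align}
Substituting into~\eqref{eq:load} proves~\eqref{eq:explicit}.

Finally, \eqref{eq:ndh} gives $n^2\leq4\log\Ksf$ and $h\leq2\log(2/\mu)$, and $\log\log\Ksf\geq1$ for $\Ksf\geq4$. So~\eqref{eq:explicit} implies~\eqref{eq:main} with an absolute constant $C$.

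\section{Proof of Theorem~\ref{thm:lin}}
\label{app:lin}

Fix the placement, an integer $\nu\geq0$, and a matrix $\mathbf E\in\Fq^{\nu\times\Fsf}$. For a user $k$, consider the row vectors $\uv\in\Fq^{\Fsf}$ for which $\uv\wv$ is a function of $(Z_k,\mathbf E\wv)$. They form a subspace. If its dimension is $\delta$, then the pair $(Z_k,\mathbf E\wv)$ takes at least $\qsf^{\delta}$ values, and so $\delta\leq\mu\Fsf+\nu$.

A linear demand of user $k$ is decodable only if all its $\Lsf$ rows lie in this subspace. Therefore $\mathbf E$ serves at most $\qsf^{\Ksf\Lsf(\mu\Fsf+\nu)}$ of the $\qsf^{\Ksf\Lsf\Fsf}$ tuples of linear demands.

There are $\qsf^{\nu\Fsf}$ matrices $\mathbf E$, and a shorter broadcast can be padded with zero rows. The fraction of demand tuples that can be served by a linear broadcast of at most $\nu$ symbols is thus at most
\begin{align}
\qsf^{\,\nu(\Fsf+\Ksf\Lsf)-(1-\mu)\Ksf\Lsf\Fsf}.
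\end{align}
If all demands are served with $\nu=\Rsf\Lsf$, the exponent must be nonnegative, which gives~\eqref{eq:lin}. If $\nu/\Lsf$ is at most $1-\epsilon$ times the right side of~\eqref{eq:lin}, the exponent is at most $-\epsilon(1-\mu)\Ksf\Lsf\Fsf$.

\section{Proof of Theorem~\ref{thm:all}}
\label{app:all}

Suppose that a code broadcasting $\nu=\Rsf\Lsf$ symbols violates the bound. Since $\nu$ is an integer,
\begin{align}
\nu\leq\Ksf\Lsf-3\qquad\text{and}\qquad a:=\qsf^{\Fsf-\nu}\geq\Ksf\Lsf\,\qsf^{\mu\Fsf}.
\end{align}
For any demands, some value of the broadcast is produced by at least $a$ libraries. By decodability, there is then a set $\Ac\subseteq\Fq^{\Fsf}$ of size $a$ on which $P_k(\wv)$ is a function of $Z_k$, for every $k$.

Choose $P_1,\ldots,P_\Ksf$ independently and uniformly among all maps $\Fq^{\Fsf}\to\Fq^{\Lsf}$. Each $Z_k$ takes at most $\qsf^{\mu\Fsf}$ values. A fixed set $\Ac$ of size $a$ therefore has the above property with probability at most
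\begin{align}
\qsf^{-\Ksf\Lsf(a-\qsf^{\mu\Fsf})}\leq\qsf^{-(\Ksf\Lsf-1)a}.
\end{align}
The number of sets of size $a$ is $\binom{\qsf^{\Fsf}}{a}\leq(\mathrm e\,\qsf^{\nu})^a<\qsf^{(\nu+2)a}$. By the union bound, the probability that some set has the property is strictly less than $\qsf^{(\nu+3-\Ksf\Lsf)a}\leq1$. Some tuple of demands is thus not served, which is a contradiction.

\end{document}
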